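\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\bvt}{\overline{\vartheta}}
\newcommand{\tvt}{\tilde{\vartheta}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{{\rm d}}
\newcommand{\ddt}{\frac{\D}{\D t}}
\newcommand{\intO}[1]{\int_{\Omega} #1 \,\D x}
\newcommand{\ep}{\varepsilon}
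\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Unconditional exponential stability of thermally driven compressible fluids under large potential forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes--Fourier system with a potential force of arbitrary size and a nearly constant wall temperature. We prove that all weak solutions of a given mass converge to one stationary state, at an exponential rate independent of the solution. This removes two hypotheses, smallness of the potential and convexity of the pressure, from a theorem of Feireisl, Lu and Sun, in which no rate was given. The result covers the Rayleigh--B\'enard problem with arbitrarily strong gravity. We also show that the restriction on the wall temperature cannot be removed.
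\end{abstract}

\section{Introduction}\label{p}

In atmospheres and stars, gravity makes the density vary by orders of magnitude across the fluid. It is natural to ask whether such a strongly stratified fluid, when only slightly heated through its boundary, settles down to a steady state whatever its initial motion.

The density $\vr$, the temperature $\vt$ and the velocity $\vu$ obey the \emph{Navier--Stokes--Fourier (NSF) system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{p1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\bS+\vr\vc F,\qquad \vc F=\Grad G+\vc f,\label{p2}\\
\partial_t(\vr e)+\Div(\vr e\vu)-\Div(\kappa(\vt)\Grad\vt)&=\bS:\Grad\vu-p\,\Div\vu.\label{p3}
\end{align}
The pressure $p$, the internal energy $e$ and the entropy $s$ are functions of $(\vr,\vt)$ linked by \emph{Gibbs' equation} $\vt Ds=De+pD(1/\vr)$. The viscous stress is $\bS=\bS(\vt,\Grad\vu)$, where
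\[
\bS(\vt,\mathbb A)=2\mu(\vt)\mathbb A^d+\eta(\vt)({\rm tr}\,\mathbb A)\mathbb I
\]
and $\mathbb A^d$ is the traceless symmetric part of $\mathbb A$. Throughout, $\Omega$ is either a bounded domain in $R^3$ of class $C^2$ or the periodic layer $\mathbb T^2\times(0,1)$. We prescribe
\begin{equation}\label{p4}
\vu|_{\partial\Omega}=0,\qquad \vt|_{\partial\Omega}=\vt_B,\qquad \intO{\vr}=m_0>0 .
\end{equation}
The data $G$, $\vc f$, $\vt_B$ do not depend on time.

For $\vc f=0$ and a constant wall temperature $\bvt>0$, there is a \emph{static} state $(r,\bvt,0)$ given by
\begin{equation}\label{p5}
\Grad p(r,\bvt)=r\Grad G,\qquad \intO{r}=m_0 .
\end{equation}
We measure the departure from this situation by
\begin{equation}\label{p6}
\ep=\|\vt_B-\bvt\|_{W^{2,6}(\Omega)}+\|\vc f\|_{L^\infty(\Omega)},
\end{equation}
a quantity that does not involve $G$. For $\ep>0$, the expected limit solves the \emph{stationary problem}
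\begin{equation}\label{p7}
\begin{aligned}
\Div(\vr_s\vu_s)&=0,\\
\vr_s\vu_s\cdot\Grad\vu_s+\Grad p_s&=\Div\bS_s+\vr_s\vc F,\\
\vr_s\vt_s\vu_s\cdot\Grad s_s-\Div(\kappa_s\Grad\vt_s)&=\bS_s:\Grad\vu_s
\end{aligned}
\end{equation}
together with \eqref{p4}. The subscript $s$ indicates evaluation at $(\vr_s,\vt_s,\vu_s)$. In general $\vu_s\neq0$.

For small data, Valli and Zaj\k{a}czkowski \cite{VZ} constructed stationary solutions and proved their stability under small smooth perturbations. For large potential forces, see Novotn\'y and Padula \cite{NP} on existence and Matsumura and Padula \cite{MP} on local stability. Weak solutions of energetically closed systems are studied in \cite{FP}. For the open system \eqref{p1}--\eqref{p4}, Feireisl and \'Swierczewska-Gwiazda \cite{FS} obtained a bounded absorbing set and a trajectory attractor.

The result closest to ours is due to Feireisl, Lu and Sun \cite[Theorem 4.1]{FLS}. They proved that every weak solution tends to the stationary one, provided $\vt_B$ is nearly constant, $G$ is \emph{small} and $p$ is \emph{convex} in $\vr$. They give no rate. Exponential rates for weak solutions are known in the barotropic case: see Fang, Zi and Zhang \cite{FZZ} and Peng and Shi \cite{PS} for $G=0$, and Kang, Peng and Xiong \cite{KPX} and Song and Xiong \cite{SX} for large $G$. The last two papers use the monotonicity of the energy to bring the solution close to the state of rest, and then argue perturbatively. Thermal driving destroys this monotonicity.

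We show that for \emph{arbitrary} $G\in C^2(\overline\Omega)$, without convexity of the pressure, and for small $\ep$, the relative energy $\cE$ of any weak solution with respect to $(\vr_s,\vt_s,\vu_s)$ satisfies
\[
\cE(t)\le C\cE(\tau)\exp\Big(-\lambda\big[t-\tau-C\sqrt{\cE(\tau)}\,\big]^+\Big),\qquad t>\tau,
\]
with $C,\lambda>0$ independent of the solution. The precise statement is Theorem \ref{TM1} in Section \ref{M}. The argument has the following parts.
\begin{itemize}
\item We work with the weak solutions of \cite{CF}, \cite{FNo}, see Section \ref{w}. The stationary solution is constructed under our constitutive hypotheses in Section \ref{s}.
\item Section \ref{A} gives an absorbing set, with a bound on the time needed to enter it.
\item As in \cite{FZZ}, \cite{FLS}, we correct the relative energy by pairing the momentum with a field depending on the density. The main novelty is the choice of this field in Section \ref{D}. It is built from the pressure and the potential force together, and it damps the density at any distance from equilibrium (Proposition \ref{PJ}).
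\item Section \ref{cr} treats the Rayleigh--B\'enard problem. There we prove that some restriction on $\vt_B$ is necessary, and that it must depend on $G$.
\end{itemize}

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$, $\|\cdot\|_{-1,q}$ for the norm of the dual of $W^{1,q'}(\Omega)$, and $\langle\cdot\rangle$ for the mean over $\Omega$. Positive constants $c$, $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $\Omega$, $G$, $m_0$, $\bvt$ and the constitutive functions, unless indicated otherwise.

\section{Weak solutions of the NSF system}\label{w}

\subsection{Constitutive hypotheses}

\subsubsection{Equation of state}

As in \cite{FN}, \cite{FS}, \cite{FLS}, we put $Z=\vr/\vt^{3/2}$, fix $a>0$, and consider
\begin{equation}\label{S1}
\begin{gathered}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{\frac52}P(Z)+a\vt^4,\qquad \vr s=\vr\cS(Z)+\frac{4a}3\vt^3,\\
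\cS'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2}.
\end{gathered}
\end{equation}
We assume
\begin{equation}\label{S2}
\begin{gathered}
P\in C^1[0,\infty)\cap C^2(0,\infty),\qquad P(0)=0,\qquad P'>0\ \text{ on }[0,\infty),\\
0<\frac{\frac53P(Z)-P'(Z)Z}{Z}\le C,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0 .
\end{gathered}
\end{equation}
Then $P\approx Z+Z^{5/3}$ and $P'\approx1+Z^{2/3}$, so that
\begin{equation}\label{S3}
\begin{gathered}
p\approx\vr e\approx\vr\vt+\vr^{\frac53}+\vt^4,\qquad \partial_\vr p\approx\vt+\vr^{\frac23},\qquad 0\le\partial_\vt p\lesssim\vr+\vt^3,\\
0\le\partial_\vt(\vr e)-4a\vt^3\lesssim\vr,\qquad 0<-\cS'(Z)\lesssim 1/Z .
\end{gathered}
\end{equation}
We denote the Gibbs function by $g=e-\vt s+p/\vr$. It satisfies $Dg=Dp/\vr-sD\vt$. We also use Maxwell's relation $\vr^2\partial_\vr s=-\partial_\vt p$.

\subsubsection{Transport coefficients}

The functions $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy
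\begin{equation}\label{S4}
\mu(\vt)\approx1+\vt,\qquad 0\le\eta(\vt)\lesssim1+\vt,\qquad \kappa(\vt)\approx1+\vt^\beta,\quad\beta\ge2 .
\end{equation}
Hypotheses \eqref{S1}, \eqref{S2}, \eqref{S4} and $G\in C^2(\overline\Omega)$ are always in force. For the absorbing set we need, in addition, the Third law of thermodynamics and a faster growth of $\kappa$:
\begin{equation}\label{S5}
\lim_{Z\to\infty}\cS(Z)=0,\qquad\beta\ge6 .
\end{equation}

\subsection{Weak solutions}

All relations involving $\D/\D t$ are meant in the sense of distributions in time.

\begin{Definition}[\bf Weak solution]\label{Dw}
Let $T\ge-\infty$. A triple $(\vr,\vt,\vu)$ with $\vr\ge0$, $\vt>0$ a.e.\ and satisfying \eqref{p4} is a \emph{weak solution} on $(T,\infty)$ if it has the following properties.
\begin{itemize}
\item {\bf Regularity.} Locally in time, $\vr\in L^\infty_tL^{5/3}_x$, $\vr\vu\in L^\infty_tL^{5/4}_x$, $\vt\in L^\infty_tL^4_x$, and $\vu,\vt,\log\vt\in L^2_tW^{1,2}_x$.
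\item {\bf Equation of continuity.} With $\hat b(\vr)=\vr b'(\vr)-b(\vr)$,
\begin{equation}\label{w1}
\ddt\intO{b(\vr)\varphi}=\intO{\Big(b(\vr)\vu\cdot\Grad\varphi-\hat b(\vr)\Div\vu\,\varphi\Big)}
\end{equation}
for all $\varphi\in C^1(\overline\Omega)$, whenever $b(\vr)=\vr$, or $b\in C^1(R)$ and $b'$ has compact support.
\item {\bf Momentum equation.} Equation \eqref{p2} holds in the sense of distributions.
\item {\bf Ballistic energy inequality.} For every positive $\tvt\in C^1(\overline\Omega)$ equal to $\vt_B$ on $\partial\Omega$,
\begin{multline}\label{w2}
\ddt\intO{\Big(\frac12\vr|\vu|^2+\vr e-\tvt\vr s\Big)}+\intO{\frac{\tvt}{\vt}\Big(\bS:\Grad\vu+\frac{\kappa|\Grad\vt|^2}{\vt}\Big)}\\
\le\intO{\Big(\vr\vc F\cdot\vu-\vr s\vu\cdot\Grad\tvt+\frac\kappa\vt\Grad\vt\cdot\Grad\tvt\Big)},
\end{multline}
the integrals being locally integrable in time.
\end{itemize}
\end{Definition}

The solutions of \cite{CF}, \cite{FNo}, \cite{FLS} belong to this class. They also satisfy an entropy inequality, which we do not need. Their global existence for finite energy initial data and smooth boundary data is proved in \cite{CF} under \eqref{S5}, with $\beta>6$ and $\mu'$ bounded.

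\subsection{Admissible test functions}\label{T}

We use Bogovskii's operator $\cB$, extended by $\cB[1]=0$, see \cite{GHH} and the Appendix of \cite{FN}. It is linear, it maps functions in $C_c^\infty(\Omega)$ with zero mean into $C_c^\infty(\Omega;R^3)$, and for $1<q<\infty$
\begin{equation}\label{B1}
\Div\cB[h]=h-\langle h\rangle,\qquad\cB[h]|_{\partial\Omega}=0,\qquad\|\cB[h]\|_{1,q}\lesssim\|h\|_q,\qquad\|\cB[h]\|_q\lesssim\|h\|_{-1,q}.
\end{equation}
The construction, by a finite cover with star-shaped sets, also applies to the layer. Since $W^{1,4}\subset L^\infty$, the last bound gives $\|\cB[h]\|_{4/3}\lesssim\|h\|_1$. Hence the $L^2$-adjoint $\cB^*$ is bounded on $L^q$ for $2\le q\le\infty$. It is compact on $L^2$, and its values have zero mean.

Equation \eqref{w1} extends to $b(\vr)=h(\min\{\vr,k\})$ with $h\in C^1[0,\infty)$, where $b'$ is the left derivative at $k$. To see this, approximate $b'$ boundedly and pointwise by continuous functions. For such $b$, \eqref{w1} and \eqref{B1} show that $\cB[b(\vr)]$ satisfies the hypotheses of the next lemma.

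\begin{Lemma}\label{LT}
Suppose that, locally in time, $\Phi\in L^\infty_tW^{1,15}_0$, $\Div\Phi\in L^\infty_{t,x}$ and $\partial_t\Phi\in L^2_tL^6_x$. Then, for any $\vc U\in C^1(\overline\Omega;R^3)$,
\begin{multline}\label{w3}
\ddt\intO{\vr(\vu-\vc U)\cdot\Phi}=\intO{\vr(\vu-\vc U)\cdot(\partial_t\Phi+\vu\cdot\Grad\Phi)}\\
+\intO{\Big(p\,\Div\Phi-\bS:\Grad\Phi+\vr(\vc F-\vu\cdot\Grad\vc U)\cdot\Phi\Big)} .
\end{multline}
\end{Lemma}

\begin{proof}
For $\Phi\in C^\infty_c(\Omega;R^3)$ this follows from \eqref{p1}, \eqref{p2}. Let now $\Phi$ be any admissible field independent of time. Take $\bfpsi_n\in C_c^\infty$ converging to $\Phi$ in $W^{1,15}$, and $h_n\in C_c^\infty$ of zero mean converging to $\Div\Phi$ boundedly and a.e. The fields $\bfpsi_n+\cB[h_n-\Div\bfpsi_n]$ lie in $C_c^\infty$, have divergence $h_n$, and converge to $\Phi$ in $W^{1,15}$. As $\vr\vu\otimes\vu,\ \bS\in L^1_tL^{15/14}_x$ and $p\in L^1_{t,x}$, we obtain \eqref{w3}.

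In the general case, mollify the identity just proved in time. The result holds at each $t$ for all admissible fields, in particular for $\Phi(t)$. Apply the product rule and remove the mollification, using the same bounds and $\vr(\vu-\vc U)\in L^2_tL^{6/5}_x$.
\end{proof}

Finally, let $Y,\xi\in L^1_{\rm loc}$ and $\ddt Y\le\xi$. Then $Y$ has a locally bounded right-continuous representative with $Y(t)\le Y(\tau)+\int_\tau^t\xi$ for all $\tau<t$. Mollification in time gives $\ddt\phi(Y)\le\phi'(Y)\xi$ for non-decreasing $\phi\in C^1$. We use these facts freely.

\section{Stationary solutions}\label{s}

By \eqref{S3}, $\partial_\vr g(\vr,\bvt)\approx\vr^{-1}+\vr^{-1/3}$. Thus $g(\cdot,\bvt)$ is a $C^2$ diffeomorphism of $(0,\infty)$ onto $R$. The relation $g(r,\bvt)=G+{\rm const}$, with the constant fixed by the mass, therefore defines a strictly positive solution $r\in C^2(\overline\Omega)$ of \eqref{p5}, for all $G$ and $m_0$.

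A solution of \eqref{p7}, \eqref{p4} is called \emph{regular} if $(\vr_s,\vt_s,\vu_s)\in W^{1,6}\times W^{2,6}\times W^{2,6}$ and $\vr_s,\vt_s>0$ on $\overline\Omega$. The next result is a version of that in \cite{NP}. We prove it in the form we need, using the effective viscous flux in the spirit of \cite{BV}, \cite{NP}.

\begin{Proposition}[\bf Stationary solution]\label{Ps}
For small $\ep$ there is a regular stationary solution with
\begin{equation}\label{s1}
\|\vr_s-r\|_{1,6}+\|\vt_s-\bvt\|_{2,6}+\|\vu_s\|_{2,6}\lesssim\ep .
\end{equation}
\end{Proposition}

\begin{proof}
We look for $(\vr,\vt,\vu)=(r+\zeta,\bvt+\chi,\vu)$, with $U=(\zeta,\chi,\vu)$ in
\[
X=\big\{U\in W^{1,6}\times W^{2,6}\times W^{2,6}\ :\ \langle\zeta\rangle=0,\ \vu|_{\partial\Omega}=0\big\}.
\]
Put $a_1=\partial_\vr p(r,\bvt)>0$, $a_2=\partial_\vt p(r,\bvt)$ and $\vc c=a_2\Grad r/r=-r\Grad s(r,\bvt)$. These functions belong to $C^1(\overline\Omega)$. With $\kappa_0=\kappa(\bvt)/\bvt$, the problem reads
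\begin{equation}\label{s2}
\begin{aligned}
\Div(r\vu)&=z,\\
-\Div\bS(\bvt,\Grad\vu)+\Grad(a_1\zeta+a_2\chi)-\zeta\Grad G&=\vc N_1,\\
-\kappa_0\Delta\chi-\vc c\cdot\vu&=N_2,\qquad\chi|_{\partial\Omega}=\chi_B,
\end{aligned}
\end{equation}
where $z=-\Div(\zeta\vu)$, $\chi_B=\vt_B-\bvt$, and
\begin{align*}
\vc N_1(U)&=\vr\vc f-\vr\vu\cdot\Grad\vu+\Div\big(\bS-\bS(\bvt,\Grad\vu)\big)-\Grad\big(p-p(r,\bvt)-a_1\zeta-a_2\chi\big),\\
N_2(U)&=\frac{\bS:\Grad\vu+\kappa'(\vt)|\Grad\chi|^2}{\vt}+\Big(\frac{\kappa(\vt)}\vt-\kappa_0\Big)\Delta\chi-(\vr\Grad s+\vc c)\cdot\vu .
\end{align*}

{\bf Step 1: Prescribed right-hand sides.} Let $z\in W^{1,6}$ with $\langle z\rangle=0$, $\vc N_1,N_2\in L^6$ and $\chi_B\in W^{2,6}$ be given. Setting $r\pi=a_1\zeta+a_2\chi$ and using $r\Grad G=a_1\Grad r$, we find
\[
\Grad(a_1\zeta+a_2\chi)-\zeta\Grad G=r\Grad\pi+\chi\vc c .
\]
The coupling through $\vc c$ is thus skew-symmetric. After subtracting $(\chi_B,\cB[z]/r)$, the Lax--Milgram lemma on $\{(\chi,\vu)\in W^{1,2}_0:\Div(r\vu)=0\}$ determines $(\chi,\vu)$. De Rham's theorem gives $\pi\in L^2$, whose additive constant is fixed by $\langle\zeta\rangle=0$.

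Elliptic regularity yields $\chi\in W^{2,6}$. The pair $(\vu,r\pi)$ solves a Stokes system with $\Div\vu=(z-\vu\cdot\Grad r)/r$. For that system, a force in $L^q$ and a divergence in $W^{1,q}$ give a solution in $W^{2,q}\times W^{1,q}$, with the corresponding estimate \cite{AG}. Applying this with $q=2$ and then $q=6$, we see that \eqref{s2} has a unique solution in $X$, and
\begin{equation}\label{s3}
\|U\|_X\lesssim\|z\|_{1,6}+\|\vc N_1\|_6+\|N_2\|_6+\|\chi_B\|_{2,6}.
\end{equation}
By linearity $\zeta=\zeta_0+\zeta[z]$, where $\zeta_0$ corresponds to $z=0$, and $\zeta[z]$ to vanishing $\vc N_1,N_2,\chi_B$.

{\bf Step 2: A transport equation.} Let $\nu=\frac43\mu(\bvt)+\eta(\bvt)$ and $\alpha=\nu/(ra_1)$. Let $\vw\in W^{2,6}$ be small and vanish on $\partial\Omega$. The flow $\vc X_t$ of $\alpha\vw$ preserves $\Omega$, and $\|h\circ\vc X_{-t}\|_{1,6}\le\exp(C\|\vw\|_{2,6}t)\|h\|_{1,6}$ for $t \geq 0$. Hence $y=\int_0^\infty e^{-t}h\circ\vc X_{-t}\,\D t$ solves $y+\alpha\vw\cdot\Grad y=h$ in $W^{1,6}$. Multiplication by $y$ shows uniqueness. Since $W^{1,6}$ is an algebra, the term $\alpha y\,\Div\vw$ is a small perturbation. So
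\[
y+\alpha\Div(y\vw)=h
\]
has a unique solution in $W^{1,6}$, and $\|y\|_{1,6}\lesssim\|h\|_{1,6}$. Define $\mathsf Th=\Div(y\vw)=(h-y)/\alpha$, a function of zero mean.

Let $d={\rm dist}(\cdot,\partial\Omega)$ and $\|h\|_*=\|h\|_{1,6}+\|d\,\Grad^2h\|_6$. The difference $y-h$ solves the same equation with right-hand side $-\alpha\Div(h\vw)$, and $|\vw|\lesssim d\,\|\vw\|_{2,6}$. Therefore
\begin{equation}\label{s4}
\|\mathsf Th\|_{1,6}\lesssim\|h\|_{1,6},\qquad\|\mathsf Th\|_{1,6}\lesssim\|\vw\|_{2,6}\|h\|_* .
\end{equation}

{\bf Step 3: Problem \eqref{s2} with $z=-\Div(\zeta\vw)$.} Put $\mathsf Kz=\zeta[z]-\alpha z$. Since $\zeta-\alpha z=\zeta_0+\mathsf Kz$, the condition $z=-\Div(\zeta\vw)$ is equivalent to
\begin{equation}\label{s5}
z+\mathsf T\mathsf Kz=-\mathsf T\zeta_0 .
\end{equation}
Consider the solution of \eqref{s2} with vanishing $\vc N_1,N_2,\chi_B$. The function $Q=a_1\zeta+a_2\chi-\nu\Div\vu$ satisfies $\Delta Q=\Div(\zeta\Grad G)$. Interior estimates, summed over a Whitney cover, give $\|Q\|_*\lesssim\|\Delta Q\|_6+\|Q\|_{1,6}\lesssim\|z\|_{1,6}$. Moreover,
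\[
\mathsf Kz=\frac1{a_1}Q-\frac{a_2}{a_1}\chi-\alpha\Grad r\cdot\vu .
\]
Approximate the three coefficients in $W^{1,6}$, within $\delta$, by smooth functions. Then \eqref{s3}, \eqref{s4} give $\|\mathsf T\mathsf Kz\|_{1,6}\le(C\delta+C(\delta)\|\vw\|_{2,6})\|z\|_{1,6}$. For small $\delta$ and then small $\vw$, the factor is at most $1/2$. Thus \eqref{s5} is uniquely solvable, and the resulting $U$ satisfies \eqref{s3} without the term $\|z\|_{1,6}$.

{\bf Step 4: Fixed point.} Given $U\in X$ with $\|U\|_X\le\rho$, let $\widetilde U$ be the solution from Step 3 with $\vw=\vu$ and data $\vc N_1(U)$, $N_2(U)$, $\vt_B-\bvt$. As $p,s\in C^2$ and $\mu,\eta,\kappa\in C^1$, we get $\|\widetilde U\|_X\le C_1\ep+o(\rho)$ as $\rho\to0$. For small $\ep$, the ball of radius $\rho=2C_1\ep$ is therefore mapped into itself.

This ball is convex and compact in $C(\overline\Omega)\times C^1(\overline\Omega)\times C^1(\overline\Omega)$. If $U_n\to U$ in this topology, then $\vc N_1(U_n)$ and $N_2(U_n)$ converge weakly in $L^6$ to $\vc N_1(U)$ and $N_2(U)$, being affine in the highest derivatives. By the uniqueness in Step 3, the map is continuous. Schauder's theorem completes the proof.
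\end{proof}

From now on $(\vr_s,\vt_s,\vu_s)$ is this solution. By \eqref{s1}, we may assume that $r/2\le\vr_s\le2r$ and $\bvt/2\le\vt_s\le2\bvt$, and we have
\begin{equation}\label{s6}
\|\vt_s-\bvt\|_{C^1(\overline\Omega)}+\|\vu_s\|_{C^1(\overline\Omega)}+\|\Div\bS_s\|_6\lesssim\ep .
\end{equation}
For a weak solution we write
\[
\sigma=\vr-\vr_s,\qquad\theta=\vt-\vt_s,\qquad\vv=\vu-\vu_s,\qquad\omega=\vt/\vt_s,\qquad\ell=\log\omega .
\]
The functions $\ell$, $\omega-1$ and $\omega^{\beta/2}-1$ vanish on $\partial\Omega$, and $|\omega-1|^{\beta/2}\le|\omega^{\beta/2}-1|$. As $\beta\ge2$, Sobolev's inequality yields
\begin{equation}\label{s7}
\|\ell\|_6^2+\|\theta\|_6^2+\intO{|\theta|^\beta}\lesssim\intO{\kappa(\vt)|\Grad\ell|^2}.
\end{equation}
Also, by \eqref{S4} and integration by parts, respectively,
\begin{equation}\label{s8}
\omega^{-1}\bS(\vt,\mathbb A):\mathbb A\gtrsim|\mathbb A^d|^2,\qquad 2\|(\Grad\vw)^d\|_2^2\ge\|\Grad\vw\|_2^2\quad\text{for }\vw\in W^{1,2}_0 .
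\end{equation}

\section{Levinson dissipativity with a bound on the entry time}\label{A}

In this section we assume \eqref{S5}. Distinguishing $Z\ge1$ and $Z\le1$, we get $0\le\vr s\lesssim1+\vr+\vt^3$. Hence, for a suitable constant $C_0$,
\[
\cF=C_0+\intO{\Big(\frac12\vr|\vu|^2+\vr e-\vt_s\vr s-\vr G\Big)}\approx1+\intO{\big(\vr|\vu|^2+\vr^{\frac53}+\vt^4\big)} .
\]
The next result is a quantitative form of \cite[Theorem 3.1]{FS} for small $\ep$, allowing a non-potential force. The use of $\cB$ applied to a small power of $\vr$ is taken from there.

\begin{Proposition}[\bf Absorbing set]\label{PA}
Assume \eqref{S5}, and let $\ep$ be small. For any weak solution and a.a.\ $\tau<t$,
\[
\cF(t)\le C\cF(\tau),\qquad\text{and}\qquad\cF(t)\le C\quad\text{if }\ t-\tau\ge C\cF(\tau)^{\frac12}.
\]
\end{Proposition}

\begin{proof}
Let $\cA=1+\intO{(|\Grad\vu|^2+\kappa|\Grad\ell|^2)}$. By \eqref{s7} and $\beta\ge6$, we have $\intO{(\kappa+\vt^6)}\lesssim\cA$. Interpolation between $L^1$ and $L^{5/3}$ gives
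\begin{equation}\label{A1}
\|\vr\|_{6/5}\lesssim\cF^{\frac14},\qquad\|\vr\|_{3/2}\lesssim\cF^{\frac12},\qquad\|\vr\|_{5/3}\lesssim\cF^{\frac35}.
\end{equation}
From \eqref{w2} with $\tvt=\vt_s$ and \eqref{w1} with $\varphi=G$,
\[
\ddt\cF+\intO{\big(\omega^{-1}\bS:\Grad\vu+\vt_s\kappa|\Grad\ell|^2\big)}\le\intO{\big(\vr\vc f\cdot\vu-(\vr s\vu+\kappa\Grad\ell)\cdot\Grad\vt_s\big)} .
\]
The right-hand side is at most $C\ep(\cA+\|\vr\|_{6/5}^2)$. In view of \eqref{s8},
\begin{equation}\label{A2}
\ddt\cF+c\cA\le C\big(1+\ep\cF^{\frac12}\big).
\end{equation}

Next, let $b=(1+\min\{\vr,n\})^{1/15}$, $\Psi=\cB[b]$ and $\cK_n=\intO{\vr\vu\cdot\Psi}$. Uniformly in $n$, we have $|\hat b|\le b$ and $\|b\|_{15}+\|\Psi\|_{1,15}\lesssim1$, so that $|\cK_n|\lesssim\cF^{1/2}$. By \eqref{w1}, \eqref{B1} and Sobolev's embedding,
\[
\|\partial_t\Psi\|_{30/7}\lesssim\|b\vu\|_{30/7}+\|b\,\Div\vu\|_{30/17}\lesssim\|\Grad\vu\|_2 .
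\]
Consequently,
\[
\intO{\big|\vr\vu\cdot(\partial_t\Psi+\vu\cdot\Grad\Psi)\big|}\lesssim\|\vr\|_{5/3}\|\Grad\vu\|_2^2,\qquad\intO{|\bS:\Grad\Psi|}\lesssim\|1+\vt\|_4\|\Grad\vu\|_2 .
\]
Since $\langle b\rangle\intO{p}\lesssim\cF$, Lemma \ref{LT} with $\vc U=0$ gives
\[
\ddt\cK_n\ge c\intO{\vr^{\frac53}b}-C\big(\cF+\cF^{\frac35}\cA\big).
\]
We let $n\to\infty$, using monotone convergence, and put $\cK=\lim\cK_n$. Jensen's inequality for the measure $\vr\,\D x/m_0$ shows that $\intO{\vr^{26/15}}\gtrsim(\intO{\vr^{5/3}})^{11/10}$. On the other hand, by \eqref{A1},
\[
\cF^{\frac{11}{10}}\lesssim\Big(\intO{\vr^{\frac53}}\Big)^{\frac{11}{10}}+\cF^{\frac1{10}}\Big(1+\intO{(\vr|\vu|^2+\vt^4)}\Big)\lesssim\Big(\intO{\vr^{\frac53}}\Big)^{\frac{11}{10}}+\cF^{\frac35}\cA .
\]
Absorbing the term $C\cF$ by Young's inequality, we arrive at
\begin{equation}\label{A3}
\ddt\cK\ge c\cF^{\frac{11}{10}}-C\cF^{\frac35}\cA .
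\end{equation}

For small $\delta>0$ we have $Y=\cF^{8/5}-\delta\cK\approx\cF^{8/5}$. By \eqref{A2} and \eqref{A3},
\[
\ddt Y\le-(c-C\delta)\cF^{\frac35}\cA-(c\delta-C\ep)\cF^{\frac{11}{10}}+C\cF^{\frac35}.
\]
Fixing first $\delta$ and then the bound on $\ep$, we get $\ddt Y\le C-cY^{11/16}$. Thus, above a fixed level, $Y^{5/16}\approx\cF^{1/2}$ decreases at least at a fixed positive speed, and $Y$ cannot cross that level upwards. Both claims follow.
\end{proof}

\section{Main result -- unconditional exponential stability}\label{M}

The distance to the stationary solution is measured by the \emph{relative energy} of \cite{CF}, \cite{FNo},
\[
\cE(t)=\intO{E(t,\cdot)},\qquad E=\frac12\vr|\vu-\vu_s|^2+\vr e-\vt_s\vr s-g_s\vr+p_s .
\]

\begin{Theorem}[\bf Unconditional exponential stability]\label{TM1}
Let $\Omega$ be a bounded $C^2$ domain in $R^3$ or the layer $\mathbb T^2\times(0,1)$. Assume \eqref{S1}, \eqref{S2}, \eqref{S4} and \eqref{S5}. Let $G\in C^2(\overline\Omega)$, $m_0>0$ and $\bvt>0$ be arbitrary.

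There are $\ep_0,\lambda,C>0$ with the following property. If
\[
\|\vt_B-\bvt\|_{W^{2,6}(\Omega)}+\|\vc f\|_{L^\infty(\Omega)}\le\ep_0,
\]
then the stationary solution of Proposition \ref{Ps} exists, and every weak solution on $(T,\infty)$ with mass $m_0$ satisfies
\begin{equation}\label{M1}
\cE(t)\le C\cE(\tau)\exp\Big(-\lambda\big[t-\tau-C\sqrt{\cE(\tau)}\,\big]^+\Big)\qquad\text{for a.a. }T<\tau<t .
\end{equation}
\end{Theorem}

Hypothesis \eqref{S5} can be dropped if the threshold is allowed to depend on a bound for the energy.

\begin{Theorem}[\bf Stability under perturbations of given size]\label{TM2}
Let the hypotheses of Theorem \ref{TM1} hold, except for \eqref{S5}. For every $M>0$ there are $\ep_M,\lambda_M>0$ such that, if $\ep\le\ep_M$, every weak solution with mass $m_0$ satisfies
\[
\cE(t)\le3\cE(\tau)\exp\big(-\lambda_M(t-\tau)\big)\qquad\text{for a.a. }\tau<t\text{ with }\cE(\tau)\le M .
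\]
\end{Theorem}

\begin{Remark}
By \eqref{c1} below, $\|\vr-\vr_s\|_{5/3}$, $\|\vt-\vt_s\|_4$ and $\|\sqrt\vr(\vu-\vu_s)\|_2$ decay exponentially. Letting $\tau\to-\infty$ in \eqref{M1}, we see that $(\vr_s,\vt_s,\vu_s)$ is the only weak solution of mass $m_0$ with bounded energy on the whole time axis. In particular, there is no other stationary or time-periodic one.
\end{Remark}

\begin{Remark}
The setting of \cite[Theorem 4.1]{FLS} is the case $G=0$, with $\vc f$ a small gradient, $\beta>6$ and $P$ convex. As shown there, convexity and the Third law imply the last condition in \eqref{S2}. Our only additional requirement is $P\in C^2(0,\infty)$. The statement in \cite{FLS} asks for $P\in C^1$, but its proof also uses Lipschitz bounds on $\partial_\vr p$ and quadratic bounds on Taylor remainders of $p$ and $s$.

Non-convex examples for Theorem \ref{TM1} are $P(Z)=Z(1+Z)^{2/3}+n^{-3/2}\phi(Z)\sin nZ$, with $0\ne\phi\in C_c^\infty(0,\infty)$ and $n$ large. Theorem \ref{TM2} also covers $P(Z)=Z+Z^{5/3}$ and $\beta=3$.
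\end{Remark}

\section{Proof of Theorems \ref{TM1} and \ref{TM2}}\label{c}

Hypothesis \eqref{S5} is not used until the last step. Put $H(\sigma)=\min\{\sigma^2,|\sigma|^{5/3}\}$ and
\[
\cH=\intO{H(\sigma)},\qquad\cD=\intO{\big(|\Grad\vv|^2+\kappa|\Grad\ell|^2\big)} .
\]
By \eqref{s7}, $\|\vv\|_{1,2}^2+\|\theta\|_6^2+\|\ell\|_6^2\lesssim\cD$. Gibbs' equation gives
\[
E=\frac12\vr|\vv|^2+\int_{\vr_s}^\vr(\vr-z)\frac{\partial_\vr p(z,\vt_s)}z\,\D z+\int_{\vt_s}^\vt\Big(1-\frac{\vt_s}z\Big)\partial_\vt(\vr e)(\vr,z)\,\D z .
\]
From \eqref{S3} and $0\le\omega-1-\ell\lesssim\theta^2+\ell^2$ we deduce
\begin{equation}\label{c1}
\vr|\vv|^2+H(\sigma)+\theta^2+\theta^4\lesssim E\lesssim\vr\big(|\vv|^2+\theta^2+\ell^2\big)+H(\sigma)+\theta^2+\theta^4 .
\end{equation}

Fix $M>0$. An estimate containing $\lesssim_M$ or $C_M$ is asserted for a.a.\ times at which $\cE\le4M$, with a constant that may depend on $M$. By \eqref{c1} and H\"older's inequality,
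\begin{equation}\label{c2}
\|\vr\|_{5/3}+\|\vt\|_4\lesssim_M1,\qquad\|\sigma\|_{5/3}^2\lesssim\cH+\cH^{\frac65}\lesssim_M\cH,\qquad\intO{\Big(\vr(|\vv|^2+\theta^2+\ell^2)+\theta^4\Big)}\lesssim_M\cD .
\end{equation}
In particular,
\begin{equation}\label{c3}
\cE\lesssim_M\cD+\cH .
\end{equation}
The function $\cE$ is locally bounded by \eqref{w2}. The estimates below therefore also show that all terms involved are locally integrable in time.

\subsection{Relative energy inequality}

We derive the inequality of \cite{FNo}, \cite{FLS} in a convenient form. Use \eqref{w2} with $\tvt=\vt_s$, \eqref{w3} with $\vc U=0$ and $\Phi=\vu_s$, and the equation of continuity with $\varphi=\frac12|\vu_s|^2-g_s$. The last function is admissible because $\varphi\in W^{1,6}$ and $\vr\vu\in L^{6/5}$. This gives
\begin{multline}\label{c4}
\ddt\cE+\intO{\Big(\bS:(\omega^{-1}\Grad\vu-\Grad\vu_s)+\vt_s\kappa|\Grad\ell|^2+\kappa\Grad\vt_s\cdot\Grad\ell\Big)}\\
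\le\intO{\Big(\vr(\vc F-\vu\cdot\Grad\vu_s)\cdot\vv-p\,\Div\vu_s-\frac\vr{\vr_s}\vu\cdot\Grad p_s-\vr(s-s_s)\vu\cdot\Grad\vt_s\Big)} .
\end{multline}
By the stationary momentum equation and integration by parts, the right-hand side equals $\intO{(\bS_s:\Grad\vv-R_1-N)}$, where
\begin{align*}
R_1&=\Big(\vr\vv\cdot\Grad\vu_s+\frac\sigma{\vr_s}\Div\bS_s+\vr(s-s_s)\Grad\vt_s\Big)\cdot\vv,\\
N&=(p-p_s)\Div\vu_s+\frac\sigma{\vr_s}\vu_s\cdot\Grad p_s+\vr(s-s_s)\vu_s\cdot\Grad\vt_s .
\end{align*}
Expand $N$ to first order in $(\sigma,\theta)$. By Maxwell's relation and $\Div(\vr_s\vu_s)=0$, the coefficient of $\sigma$ vanishes and that of $\theta$ is $\vr_s\vu_s\cdot\Grad s_s$. Thus $N=\theta\vr_s\vu_s\cdot\Grad s_s+R_2$, with
\[
R_2=\big[p-p_s-(\partial_\vr p)_s\sigma-(\partial_\vt p)_s\theta\big]\Div\vu_s+\big[\vr(s-s_s)-\vr_s(\partial_\vr s)_s\sigma-\vr_s(\partial_\vt s)_s\theta\big]\vu_s\cdot\Grad\vt_s .
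\]
The last equation in \eqref{p7}, multiplied by $\omega-1$, yields
\[
\intO{\theta\vr_s\vu_s\cdot\Grad s_s}=\intO{\big((\omega-1)\bS_s:\Grad\vu_s-\omega\kappa_s\Grad\vt_s\cdot\Grad\ell\big)} .
\]
Set $\mathbb A=\Grad\vu-\omega\Grad\vu_s=\Grad\vv-(\theta/\vt_s)\Grad\vu_s$. Then \eqref{c4} becomes
\begin{equation}\label{c5}
\ddt\cE\le-\intO{(D_1+D_2+R_1+R_2)},
\end{equation}
where
\[
D_1=\vt_s\kappa|\Grad\ell|^2+(\kappa-\omega\kappa_s)\Grad\vt_s\cdot\Grad\ell,\qquad
D_2=\omega^{-1}\bS(\vt,\mathbb A):\mathbb A+\big(\bS(\vt,\Grad\vu_s)-\bS_s\big):\mathbb A .
\]

\subsection{Estimates of the dissipation}

The function $\kappa-\omega\kappa_s$ is $O(|\theta|)$ for $\omega\le2$ and $O(\kappa)$ for $\omega\ge2$. Hence $(\kappa-\omega\kappa_s)^2/\kappa\lesssim\theta^2+|\theta|^\beta$. The same distinction of cases gives
\begin{equation}\label{c6}
|\bS(\vt,\Grad\vu_s)-\bS_s|\lesssim\ep|\theta| .
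\end{equation}
By \eqref{s6}, \eqref{s8} and Young's inequality,
\[
D_1\ge c\kappa|\Grad\ell|^2-C\ep^2(\theta^2+|\theta|^\beta),\qquad D_2\ge c|(\Grad\vv)^d|^2-C\ep(\theta^2+|\Grad\vv|^2).
\]
For small $\ep$, \eqref{s7} and \eqref{s8} now imply
\begin{equation}\label{c7}
\intO{(D_1+D_2)}\ge c\cD .
\end{equation}

\subsection{Estimates of the remainders}

From $|\cS'(Z)|\lesssim1/Z$ we get $\vr|s-s_s|\lesssim|\sigma|+|\sigma|^{4/3}+\vr|\ell|+|\theta|+|\theta|^3$. By \eqref{c2},
\[
\|\vr(s-s_s)\|_{6/5}\lesssim\|\sigma\|_{5/3}+\|\sigma\|_{5/3}^{4/3}+\|\vr\|_{3/2}\|\ell\|_6+\|\theta\|_4+\|\theta\|_4^3\lesssim_M\sqrt{\cD}+\sqrt{\cH}.
\]
Moreover, by \eqref{s6},
\[
\intO{|R_1|}\lesssim\ep\big(\|\vr\|_{3/2}\|\vv\|_6+\|\sigma\|_{3/2}+\|\vr(s-s_s)\|_{6/5}\big)\|\vv\|_6 .
\]
Where $|\sigma|\le\vr_s/2$ and $|\theta|\le\vt_s/2$, the brackets in $R_2$ are $O(\sigma^2+\theta^2)$ by Taylor's formula. Elsewhere they are $O(1+\vr^{5/3}+\vt^4+\vr|\ell|)$. In both cases they are $O(H(\sigma)+\theta^2+\theta^4+\vr\ell^2)$. Using \eqref{c2} again, we conclude that
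\begin{equation}\label{c8}
\intO{(|R_1|+|R_2|)}\lesssim_M\ep(\cD+\cH).
\end{equation}

\subsection{Pressure estimates and density damping for large potentials}\label{D}

It remains to produce the term $-\cH$. Let $\Pi(\vr)=p(\vr,\bvt)$, so that $\Pi'\approx1+\vr^{2/3}$. We look for a field $\Phi$, determined by $\vr$, such that
\[
J=\intO{\Big(\big(\Pi(\vr)-\Pi(\vr_s)\big)\Div\Phi+\sigma\Grad G\cdot\Phi\Big)}
\]
controls $\cH$. For large $G$, the two terms are of the same order and must be treated together.

Fix solenoidal fields $\vw_j\in C_c^\infty(\Omega;R^3)$ whose span is $L^2$-dense among all such fields, scaled so that $\sum_j\|\vw_j\|_{C^1}^2\le1$. For $k\ge1+4\max r$ define
\begin{equation}\label{d1}
\begin{gathered}
\zeta=\min\{\vr,k\}-\vr_s,\qquad y=\Pi(\min\{\vr,k\})-\Pi(\vr_s),
\end{gathered}
\end{equation}
\begin{equation}\label{d2}
\pi=y-\langle y\rangle+\cB^*[\zeta\Grad G],\qquad\gamma_j=\intO{\zeta\Grad G\cdot\vw_j},\qquad\Phi=\cB[\pi]+\sum_{j=1}^\infty\gamma_j\vw_j .
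\end{equation}
Then $\Div\Phi=\pi$, and the contribution of the truncated density to $J$ is a sum of squares:
\begin{equation}\label{d3}
J=\|\pi\|_2^2+\sum_j\gamma_j^2+\int_{\{\vr>k\}}\Big(\big(\Pi(\vr)-\Pi(k)\big)\pi+(\vr-k)\Grad G\cdot\Phi\Big)\D x .
\end{equation}

\begin{Lemma}\label{LC}
Let $L\ge1$. Let $y,\zeta\in L^2(\Omega)$ be any functions with $\zeta=\alpha y$, where $\alpha$ is measurable and $1/L\le\alpha\le L$. Define $\pi$ and $\gamma_j$ by \eqref{d2}. Then
\[
\|y\|_2^2\le C(L)\Big(\|\pi\|_2^2+\sum_j\gamma_j^2+\langle\zeta\rangle^2\Big).
\]
\end{Lemma}

\begin{proof}
Otherwise there are $y_n$ and $\zeta_n=\alpha_ny_n$ with $\|y_n\|_2=1$ for which the bracket tends to zero. Along a subsequence, $\zeta_n\to\zeta$ weakly in $L^2$, $\alpha_n\to\alpha$ weakly-$*$ in $L^\infty$, and $\langle y_n\rangle$ converges. Since $\cB^*$ is compact and $\pi_n\to0$, we have $y_n\to y$ strongly in $L^2$. Hence $\|y\|_2=1$, $\zeta=\alpha y$ with $1/L\le\alpha\le L$, and the limit satisfies $\pi=0$, $\gamma_j=0$, $\langle\zeta\rangle=0$.

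For $\bfphi\in C_c^\infty(\Omega;R^3)$, the field $\bfphi-\cB[\Div\bfphi]$ is smooth, compactly supported and solenoidal. It is therefore orthogonal to $\zeta\Grad G$, and
\[
\intO{\big(y\,\Div\bfphi+\zeta\Grad G\cdot\bfphi\big)}=\intO{\pi\,\Div\bfphi}=0 .
\]
This means that $\Grad y=\alpha y\Grad G$. By repeated use of Sobolev's embedding, $y$ is Lipschitz. As $\langle\alpha y\rangle=0$ and $\Omega$ is connected, $y$ vanishes at some point. The gradient of $\log(y^2+\delta)$ is bounded by $2L\|\Grad G\|_\infty$, so its oscillation is bounded independently of $\delta>0$. Letting $\delta\to0$ gives $y\equiv0$, a contradiction.
\end{proof}

\begin{Proposition}[\bf Global coercivity]\label{PJ}
There are $k$ and $c>0$ such that $J\ge c\cH$ for every non-negative $\vr\in L^{5/3}(\Omega)$ of mass $m_0$.
\end{Proposition}

\begin{proof}
Until $k$ is fixed, constants are independent of $k$. We have $|\zeta|\le k$, $\|\zeta\|_1\le2m_0$ and $|y|\lesssim k^{2/3}|\zeta|$. Consequently,
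\[
|\langle y\rangle|\lesssim k^{\frac23},\qquad\|\cB^*[\zeta\Grad G]\|_\infty\lesssim k,\qquad\|\Phi\|_\infty\lesssim k^{\frac53}.
\]
On $\{\vr>k\}$ we have $y\ge\Pi(k)-\Pi(k/2)\gtrsim k^{5/3}$, and hence $\pi\gtrsim k^{5/3}$ for large $k$. On the same set,
\[
\Pi(\vr)-\Pi(k)\gtrsim\vr^{\frac53}-k^{\frac53}\ge k^{\frac23}(\vr-k).
\]
The last integrand in \eqref{d3} is therefore at least $(ck^{5/3}-Ck)(\vr^{5/3}-k^{5/3})$. We fix $k$ so large that
\[
J\ge\|\pi\|_2^2+\sum_j\gamma_j^2+\intO{\big[\vr^{\frac53}-k^{\frac53}\big]^+}.
\]
Since $\vr$ and $\vr_s$ have the same mass,
\[
\Big(\intO{\zeta}\Big)^2=\Big(\intO{[\vr-k]^+}\Big)^2\le m_0\intO{[\vr-k]^+}\lesssim J .
\]
As $\Pi'\approx1$ on $[0,k]$, Lemma \ref{LC} applies and gives $\|\zeta\|_2^2\lesssim J$. Finally, $H(\sigma)\lesssim\zeta^2+[\vr^{5/3}-k^{5/3}]^+$.
\end{proof}

We keep this $k$ and apply the construction to the density of a weak solution. By the bounds on $\cB$ and $\cB^*$,
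\begin{equation}\label{d4}
\|\Phi\|_{1,2}\lesssim\|\zeta\|_2\lesssim\sqrt{\cH},\qquad\|\Phi\|_{1,15}+\|\pi\|_\infty\lesssim1 .
\end{equation}

To estimate $\partial_t\Phi$, let $b(\vr)$ be either $\min\{\vr,k\}$ or $\Pi(\min\{\vr,k\})$. Subtracting from \eqref{w1} its stationary counterpart gives
\[
\partial_tb(\vr)=-\Div\Big(b(\vr)\vv+\big(b(\vr)-b(\vr_s)\big)\vu_s\Big)-\hat b(\vr)\Div\vv-\big(\hat b(\vr)-\hat b(\vr_s)\big)\Div\vu_s ,
\]
with test functions that need not vanish on $\partial\Omega$. The functions $b$ and $\hat b$ are bounded, and Lipschitz near the range of $\vr_s$. So both differences are $O(|\zeta|)$, and
\[
\|\partial_t\zeta\|_{-1,q}+\|\partial_ty\|_{-1,q}\lesssim\|\vv\|_{1,2}+\|\zeta\|_q,\qquad q=2,6 .
\]
The map $(\zeta,y)\mapsto\Phi$ is linear and independent of time. Since $G\in C^2(\overline\Omega)$, duality gives $\|\cB^*[\zeta\Grad G]\|_q\lesssim\|\zeta\|_{-1,q}$ and $|\gamma_j|\lesssim\|\zeta\|_{-1,q}\|\vw_j\|_{C^1}$. With \eqref{B1}, this yields $\|\Phi\|_q\lesssim\|\zeta\|_{-1,q}+\|y\|_{-1,q}$. Applying this bound to the time derivatives, we obtain
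\begin{equation}\label{d5}
\|\partial_t\Phi\|_2\lesssim\sqrt{\cD}+\sqrt{\cH},\qquad\|\partial_t\Phi\|_6\lesssim\sqrt{\cD}+1 .
\end{equation}

Let $\cI=\intO{\vr\vv\cdot\Phi}$. Splitting $\Omega$ according to whether $|\sigma|\le1$, we get $\intO{\vr|\Phi|^2}\lesssim\cH$ from \eqref{d4}. Hence, at almost every time,
\begin{equation}\label{d6}
|\cI|\lesssim\cE .
\end{equation}
We now use Lemma \ref{LT} with $\vc U=\vu_s$ and subtract the stationary momentum equation tested with $\Phi$. The result is
\[
\ddt\cI=J+\sum_{i=1}^5I_i,
\]
with the integrals $I_i$ listed below. We estimate them by \eqref{s6}, \eqref{c2}, \eqref{d4} and \eqref{d5}.

\begin{itemize}
\item {\bf Integral $I_1=\intO{\big(p-p_s-\Pi(\vr)+\Pi(\vr_s)\big)\pi}$.} The bracket equals
\[
p(\vr,\vt)-p(\vr,\vt_s)+\int_{\bvt}^{\vt_s}\big(\partial_\vt p(\vr,z)-\partial_\vt p(\vr_s,z)\big)\,\D z .
\]
By \eqref{S3}, the first difference is $O(|\theta|+|\sigma||\theta|+\theta^4)$. The integral is $O(\ep|\sigma|)$, because $\partial_\vt p$ is Lipschitz near $\vr_s$ and grows at most linearly in $\vr$. Splitting at $|\sigma|=1$ shows that $\intO{|\sigma||\pi|}\lesssim\cH$. Thus
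\[
|I_1|\lesssim\|\theta\|_2\|\pi\|_2+\|\sigma\|_{6/5}\|\theta\|_6+\|\theta\|_4^4+\ep\cH\lesssim_M\sqrt{\cD\cH}+\cD+\ep\cH .
\]

\item {\bf Integral $I_2=-\intO{(\bS-\bS_s):\Grad\Phi}$.} By \eqref{c6}, $|\bS-\bS_s|\lesssim(1+|\theta|)|\Grad\vv|+|\theta|$. Hence
\[
|I_2|\lesssim\big(\|\Grad\vv\|_2+\|\theta\|_2\big)\|\Grad\Phi\|_2+\|\theta\|_6\|\Grad\vv\|_2\|\Grad\Phi\|_3\lesssim\sqrt{\cD\cH}+\cD .
\]

\item {\bf Integral $I_3=\intO{\vr\vv\cdot(\vu\cdot\Grad\Phi)}$.} Writing $\vr\vu=\vr\vv+\sigma\vu_s+\vr_s\vu_s$, we get
\[
|I_3|\lesssim\big(\|\vr\|_{5/3}\|\vv\|_6+\|\sigma\|_{5/3}\big)\|\vv\|_6\|\Grad\Phi\|_{15}+\|\vv\|_2\|\Grad\Phi\|_2\lesssim_M\cD+\sqrt{\cD\cH}.
\]

\item {\bf Integral $I_4=\intO{\big(\sigma\vc f-(\vr\vv+\sigma\vu_s)\cdot\Grad\vu_s\big)\cdot\Phi}$.} Here
\[
|I_4|\lesssim\ep\big(\|\sigma\|_{6/5}+\|\vr\|_{3/2}\|\vv\|_6\big)\|\Phi\|_6\lesssim_M\ep\cH+\sqrt{\cD\cH}.
\]

\item {\bf Integral $I_5=\intO{\vr\vv\cdot\partial_t\Phi}$.} Writing $\vr=\vr_s+\sigma$, we get
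\[
|I_5|\lesssim\|\vv\|_2\|\partial_t\Phi\|_2+\|\sigma\|_{3/2}\|\vv\|_6\|\partial_t\Phi\|_6\lesssim_M\cD+\sqrt{\cD\cH}.
\]
\end{itemize}

Proposition \ref{PJ} and Young's inequality now give
\begin{equation}\label{d7}
J+\sum_{i=1}^5I_i\ge(c-C_M\ep)\cH-C_M\cD .
\end{equation}

\subsection{Conclusion, exponential convergence}

Let $\cL=\cE-\delta\cI$. By \eqref{d6}, $\frac12\cE\le\cL\le\frac32\cE$ for small $\delta>0$. By \eqref{c5}, \eqref{c7}, \eqref{c8} and \eqref{d7}, we have $\ddt\cL\le\xi$, where $\xi\in L^1_{\rm loc}$ and
\[
\xi\le-(c-C_M\delta-C_M\ep)\cD-(c\delta-C_M\ep)\cH\qquad\text{a.e. on }\{\cE\le4M\}.
\]
Choose first $\delta=\delta(M)$ and then $\ep_M$ small. By \eqref{c3}, there is $\lambda_M>0$ such that $\xi\le-\lambda_M\cL$ a.e.\ on $\{\cL\le2M\}$.

Suppose that $\cE(\tau)\le M$, so that $\cL(\tau)\le\frac32M$. Let $t_*=\inf\{t>\tau:\cL(t)>2M\}$. If $t_*$ were finite, we would have $\cL(t)\le\frac32M+\int_{t_*}^t\xi<2M$ for all $t\ge t_*$ close to $t_*$, which is impossible. Hence $\ddt\cL\le-\lambda_M\cL$ on $(\tau,\infty)$. This proves Theorem \ref{TM2}.

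Now assume \eqref{S5}. Then $|\cE-\cF|\lesssim\cF^{1/2}$, so $1+\cE\approx\cF$. By Proposition \ref{PA}, there is $M_*\ge1$, independent of the solution and of small $\ep$, such that
\[
1+\cE(t)\lesssim1+\cE(\tau),\qquad\text{and}\qquad\cE(t)\le M_*\quad\text{if }\ t-\tau\ge C\sqrt{1+\cE(\tau)} .
\]
Take $\lambda=\lambda_{M_*}$, and $\ep_0\le\ep_{M_*}$ so small that Proposition \ref{PA} applies. If $\cE(\tau)\le M_*$, then \eqref{M1} follows from Theorem \ref{TM2}. Otherwise $\cE(t)\lesssim\cE(\tau)$ for a.a.\ $t>\tau$, and Theorem \ref{TM2} applies from almost every time after $\tau+C\sqrt{\cE(\tau)}$. This again gives \eqref{M1}, and the proof of Theorem \ref{TM1} is complete.

\section{Concluding discussion, Rayleigh--B\'enard convection under strong gravity}\label{cr}

Let $\Omega=\mathbb T^2\times(0,1)$, with constant temperatures $\Theta_B>0$ at $x_3=0$ and $\Theta_U>0$ at $x_3=1$. Let the force be a constant vector $(g_1,g_2,g_3)$. Its horizontal part has no periodic potential, so we apply Theorem \ref{TM1} with
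\[
G=g_3x_3,\qquad\vc f=(g_1,g_2,0),\qquad\bvt=\Theta_U,\qquad\vt_B=\Theta_B+x_3(\Theta_U-\Theta_B).
\]

\begin{Theorem}[\bf Rayleigh--B\'enard problem]\label{TM3}
Assume \eqref{S1}, \eqref{S2}, \eqref{S4} and \eqref{S5}. For all $g_3\in R$, $m_0>0$ and $\Theta_U>0$ there is $\ep_0>0$ such that \eqref{M1} holds for every weak solution of mass $m_0$, provided
\[
|\Theta_B-\Theta_U|+|g_1|+|g_2|\le\ep_0 .
\]
\end{Theorem}

In \cite[Theorem 6.1]{FLS}, $g_3$ has to be small as well. Our constants $\ep_0$ and $\lambda$ are not explicit, since Lemma \ref{LC} rests on compactness. We finish by showing that a threshold is needed, and that it cannot be uniform in the potential.

\begin{Proposition}[\bf Necessity of the thermal restriction]\label{PN}
Let $g_1=g_2=0$, and fix $m_0$ and $\Theta_U$. In each of the following cases, there is no regular stationary solution such that $\cE(t)\to0$ for all weak solutions of mass $m_0$:
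\begin{itemize}
\item[(i)] $g_3$ is fixed and $\Theta_B$ is large enough;
\item[(ii)] $\Theta_B<\Theta_U$ is fixed, however close to $\Theta_U$, and $-g_3$ is large enough.
\end{itemize}
\end{Proposition}

\begin{proof}
Suppose that such a solution exists. Its horizontal translates are stationary weak solutions of the same mass, so they coincide with it. Hence it depends only on $x_3$. The equation of continuity gives $u_{s,3}=0$. The horizontal momentum equations then read $(\mu(\vt_s)u_{s,i}')'=0$, so $\vu_s=0$. Therefore
\[
p_s'=g_3\vr_s,\qquad\Lambda(\vt_s)=(1-x_3)\Lambda(\Theta_B)+x_3\Lambda(\Theta_U),\qquad\text{where }\ \Lambda(\vt)=\int_0^\vt\kappa(z)\,\D z\approx\vt+\vt^{\beta+1}.
\]
Let $p_m=p_s-\frac a3\vt_s^4\approx\vr_s\vt_s+\vr_s^{5/3}$. The constants below are independent of the large parameter.

In case (i), there is $h>0$ such that $\vt_s\le\Theta_B/2$ on $(1-h,1)$ for all large $\Theta_B$. Since the mass is fixed, $p_s\ge p_s(0)-C\ge\frac a3\Theta_B^4-C$. On $(1-h,1)$ we thus have $p_m\gtrsim\Theta_B^4$, and so $\vr_s\gtrsim\Theta_B^{12/5}$.

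In case (ii), $\vt_s$ does not depend on $g_3$ and $\vt_s'\ge c$. Hence $-p_m'\ge|g_3|\vr_s+c$. As $p_m(1)>0$, we first get $p_m\gtrsim1$, and thus $\vr_s\gtrsim1$, on $(0,\frac12)$. Integrating once more gives $p_m\gtrsim|g_3|$, and thus $\vr_s\gtrsim|g_3|^{3/5}$, on $(0,\frac14)$.

In both cases the mass exceeds $m_0$ once the parameter is large, a contradiction.
\end{proof}

\end{document}
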